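# Second order backward SDEs with continuous generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Peano-type existence theorem for the second order backward SDEs of Soner, Touzi and Zhang. The data need only be measurable in ω. The generator need only be equicontinuous in (y,z), in a local and weighted sense. It may grow quadratically in z, and the terminal value may be unbounded. No Lipschitz, monotonicity or convexity condition is imposed. We show that the smallest supersolution satisfies the minimum condition, using a restarting argument in place of linearisation. For families of measures closed in total variation, the minimum condition holds in an almost sure form. We add uniqueness criteria and show by example that equicontinuity cannot be replaced by continuity.

## 1. Introduction

Soner, Touzi and Zhang [1] introduced the second order backward SDE (2BSDE)

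$$Y_t=\xi+\int_t^1 f_s(Y_s,Z_s)\,ds-\int_t^1Z_s\,dW^P_s+K^P_1-K^P_t\quad P\text{-a.s., for all }P\in\mathcal P. \tag{1}$$

Here $\mathcal P$ is a non-dominated family of martingale laws. Each $K^P$ is nondecreasing, and the family satisfies the minimum condition

$$\operatorname*{ess\,inf}_{P'\in\mathcal P(t+,P)}E^{P'}\big[K^{P'}_1-K^{P'}_t\,\big|\,\mathcal F_t\big]=0\quad P\text{-a.s.} \tag{2}$$

Their main result [1, Theorem 4.6] gives existence and uniqueness when $f$ is Lipschitz in $(y,z)$ and uniformly continuous in $\omega$, and $\xi$ lies in an $L^2$-type closure of the bounded uniformly continuous functions.

### Previous results

- **Lipschitz generators.** Possamaï, Tan and Zhou [2] removed the regularity in $\omega$. Ren, Touzi and Yang [3] reached an $L^1$-type integrability condition. Possamaï, Rodrigues and Saplaouras [4] treated semimartingales with jumps; their introduction surveys further variants.
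- **Monotone generators.** Possamaï [5] allowed $f$ to be monotone, uniformly continuous and of linear growth in $y$, and Lipschitz in $z$. Popier and Zhou [6] allowed measurable data and polynomial growth in $y$, but replaced (2) by a weighted condition.
- **Quadratic generators.** Possamaï and Zhou [7] and Lin [8] treated locally Lipschitz quadratic generators, with bounded data that are regular in $\omega$.
- **$G$-BSDEs.** For quasi-continuous data and bounded volatility, Wang and Zheng [9] treated generators uniformly continuous in $z$. Hu, Tang and Wang [10] treated convex quadratic generators with unbounded terminal values.
- **Supersolutions.** Drapeau, Heyne and Kupper [11] constructed minimal supersolutions for positive lower semicontinuous generators that are convex and monotone, or normalised. Supersolutions are not required to satisfy (2).

Every existence theorem for (1)–(2) that I know of assumes a condition on $f$ that forces uniqueness. Under a single measure no such condition is needed, by the theorems of Lepeltier–San Martín [12], Kobylanski [13] and Briand–Hu [14].

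There are two obstacles to extending those theorems. Monotone approximations need not converge uniformly in $P$, as discussed in [5, 7]. Also, the usual proof of (2) linearises $f$, which is impossible for a merely continuous generator.

### What is new

1. **Existence without a uniqueness condition** (Theorem 1 and Corollary 4). This covers measurable data, non-Lipschitz dependence on both $y$ and $z$, quadratic growth in $z$, and unbounded terminal values. To my knowledge it is new even for generators of linear growth. The hypotheses include those of [1] and the integrability class of [3].
2. **An almost sure minimum condition** (Theorem 2). If $\mathcal P$ is closed in total variation, one can achieve $K_1-K_t\le\varepsilon$ almost surely. The original condition (2) then holds without any moment bound on $K$.
3. **Wellposedness** for measurable data under Osgood, locally Lipschitz quadratic, or convex quadratic conditions, obtained by combining existence with Theorem 3. The methods of Theorem 3 are classical and special cases are known.
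4. **A counterexample** (Section 9), showing that continuity of $f$ without equicontinuity does not suffice.

We work with the strong-formulation martingale laws of [1, 3, 5, 7]. The orthogonal martingales and jumps of [2, 4] are not treated. As in [1], $K$ is a family indexed by $P$.

## 2. Setting and results

### Notation

Let $\Omega=\{\omega\in C([0,1];\mathbb R^d):\omega_0=0\}$, with canonical process $B$ and raw filtration $(\mathcal F_t)$. Let $\mathfrak M$ be the Polish space of probability measures on $\Omega$. Write $P_{t,\omega}$ for the regular conditional law of $P$ given $\mathcal F_t$. Let $\hat a$ be the pathwise density of $\langle B\rangle$, and put $\sigma=\hat a^{1/2}$ (the identity where $\hat a$ is not positive definite).

As in [1, (2.4)], $\mathcal P_S$ consists of the local martingale laws $P$ under which $\langle B\rangle$ is absolutely continuous, $\hat a>0$, and the Brownian motion $W^P=\int\sigma^{-1}dB$ generates the augmented filtration. In this filtration all martingales are stochastic integrals and all stopping times are predictable.

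Fix a nonempty $\mathcal P\subset\mathcal P_S$ and put
$$\mathcal P(t+,P)=\{P'\in\mathcal P:P'=P\text{ on }\mathcal F_{t+}\}.$$
Let $\mathcal F^*_t$ be the universal completion of $\mathcal F_t$. A process is *universal* if it is $(\mathcal F^*_{t+})$-progressive. We write $X^*=\sup_t|X_t|$. A family of random variables $(X^P)$ is *tight* if $\sup_{P\in\mathcal P}P(|X^P|>R)\to0$ as $R\to\infty$.

A *generator* is a real function $g_t(\omega,y,z)$ that is progressive in $(t,\omega)$ and continuous in $(y,z)$. Our data are a Borel function $\xi$ and an $(\mathcal F_t)$-progressive generator $f$, which may depend on $\hat a$. In the notation of [1], $f_t(y,z)=-\hat F_t(y,\sigma_t^{-1}z)$, and their $Z$ is our $\sigma^{-1}Z$.

### Solutions

Under a fixed $P$, a *$g$-supersolution* is a càdlàg adapted process $S$ with
$$dS=-g(S,Z)\,dt+Z\,dW-dK,$$
where the integrals are well defined and $K$ is nondecreasing with $K_0=0$. The process $S$ determines $Z$ and $K$. It is a *subsolution* if $K$ is nonincreasing instead, and a *solution* if $K=0$.

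A *supersolution of the 2BSDE* is a universal pair $(Y,Z)$ satisfying (1), with $Y$ càdlàg and $K^P$ nondecreasing under every $P\in\mathcal P$. It is a *solution* if

$$\inf_{P'\in\mathcal P(t+,P)}E^{P'}\big[(K^{P'}_1-K^{P'}_t)\wedge1\big]=0\qquad\text{for all }P\in\mathcal P,\ t<1. \tag{M}$$

Theorem 2 relates (M) to (2). We have $K^P=K^{P'}$ almost everywhere for $P\wedge P'$, since both can be computed under $(P+P')/2$. We therefore often drop the superscript.

### Assumption on the measures

**(P)** For every $t\in(0,1)$ there are sets $\mathcal P(t,\omega)\subset\mathfrak M$ with analytic graph in $\Omega\times\mathfrak M$. They depend only on $\omega|_{[0,t]}$, and their members are carried by the paths that agree with $\omega$ on $[0,t]$. For each $P\in\mathcal P$:

- $P_{t,\omega}\in\mathcal P(t,\omega)$ for $P$-a.e. $\omega$.
- Suppose $\nu$ is an $\mathcal F_t$-measurable kernel with $\nu_\omega\in\mathcal P(t,\omega)$ $P$-a.s. Then there are $E\in\mathcal F_t$, with $P(E)$ arbitrarily close to $1$, such that $\int(1_E\nu_\omega+1_{E^c}P_{t,\omega})\,P(d\omega)\in\mathcal P$.

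The usual pasting assumption requires $E=\Omega$. It holds for $\mathcal P_S$, which is analytic and stable under conditioning and pasting [17, Theorem 2.4]. Hence it holds for

$$\{P\in\mathcal P_S:\hat a_t\in D_t(\omega)\quad dt\otimes P\text{-a.e.}\} \tag{3}$$

whenever $D$ has a progressive graph.

The weaker form (P) also covers the class $\mathcal P^\kappa_H$ of [1]. For a conditional law $Q$ of $\mathcal P_S$-type on $[t,1]$, let $n(Q)$ be the least integer $n$ such that
$$n^{-1}I\le\hat a\le nI\ \text{ a.e. on }[t,1],\qquad E^Q\Big[\Big(\int_t^1|\hat F^0_s|^\kappa ds\Big)^{2/\kappa}\Big]\le n.$$
This is a Borel function of $Q$. Define $\mathcal P(t,\omega)$ by $n(Q)<\infty$, and take $E=\{n(\nu_\omega)\le m\}$ with $m$ large.

### Equicontinuity

**(C)** For every $R$ there are a progressive process $\lambda^R\ge1\vee|f(0,0)|$, with $\int_0^1\lambda^R_tdt$ tight, and a bounded nondecreasing function $w_R$ with $w_R(0+)=0$. For $|y|,|y'|\le R$ they satisfy
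$$|f_t(y,z)-f_t(y',z')|\le\Lambda\,w_R\Big(|y-y'|+\frac{|z-z'|}{\sqrt\Lambda}\Big),\qquad\Lambda:=\lambda^R_t+|z|^2+|z'|^2.$$

Put $C_R=1+\sup w_R$. For $|y|,|y'|\le R$ and every $r>0$, (C) gives

$$|f(y,z)|\le C_R(\lambda^R+|z|^2),\qquad |f(y,z)-f(y',z')|\le\Lambda\,w_R(|y-y'|+r)+\frac{C_R}{r^2}|z-z'|^2. \tag{4}$$

Suppose $\int_0^1|f_t(0,0)|dt$ is tight. Then (C) holds in each of the following cases and, by (4), for finite sums of such generators.

- The functions $f_t(\omega,\cdot,\cdot)$ are equicontinuous on bounded sets, and $|f(y,z)-f(0,0)|\le c_R(1+|z|^s)$ for $|y|\le R$, with $s<2$. Indeed, the increment of $f$ divided by $\Lambda$ is small when $\Lambda$ is large, and equicontinuity applies when $\Lambda$ is bounded.
- $|f(y,z)-f(y',z')|\le\Lambda\,w_R(|y-y'|)+c_R\sqrt\Lambda\,|z-z'|$. This includes the usual locally Lipschitz quadratic generators. It also includes those of Theorem 3(c), with $\lambda^R=1+\alpha$, by the local Lipschitz bound for convex functions.

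### Lower bound and admissibility

For $c\ge0$, let $\mathcal Q_c(P)$ be the set of measures whose $P$-density is the stochastic exponential of $\int\mu\,dW^P$ for some $|\mu|\le c$. These densities and their inverses have moments of all orders, bounded in terms of $c$. Put
$$\mathcal E^P_c[X]=\sup_{Q\in\mathcal Q_c(P)}E^Q[X].$$

Following [3], a family of random variables is *$c$-uniformly integrable* ($c$-UI) under $P$ if $\sup_X\mathcal E^P_c[(|X|-k)^+]\to0$ as $k\to\infty$. Boundedness in $L^p(P)$ for some $p>1$ suffices. A process $X$ is *of class $D_c$* if this convergence holds for $X_\tau$ uniformly over $P\in\mathcal P$ and stopping times $\tau$.

**(L)** There are constants $\beta,\gamma,\delta\ge0$ and nonnegative progressive $\alpha_t$ and $\psi_t(\cdot)$ such that

$$f_t(y,z)\ge-\alpha_t-\beta y^--\psi_t(y^+)-\gamma|z|-\tfrac\delta2|z|^2. \tag{5}$$

Here $\psi_t$ is continuous and nondecreasing, $\psi_t(0)=0$, and $\int_0^1\psi_t(R)dt<\infty$ a.s. for every $R$ and $P$. Put
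$$A_t=\int_0^te^{\beta s}\alpha_s\,ds,\qquad\theta(x)=\frac{e^{\delta x}-1}{\delta}\quad(\theta(x)=x\text{ if }\delta=0),\qquad\zeta=\theta(e^\beta\xi^-+A_1).$$
We require that $\zeta$ is $\gamma$-UI under each $P\in\mathcal P$, and that $\sup_P\mathcal E^P_\gamma[\zeta]<\infty$.

A process $S$ is *admissible* under $P$ if the variables $\theta(e^{\beta\tau}S^-_\tau+A_\tau)$, with $\tau$ ranging over stopping times, are $\gamma$-UI. This is a lower bound that excludes doubling strategies. A universal process is admissible if it is so under every $P\in\mathcal P$.

### Results

**Theorem 1 (existence).** *Assume (P), (C), (L) and the following condition.*

**(U)** *Under each $P\in\mathcal P$ there is an admissible $f$-supersolution $U^P$ with $U^P_1\ge\xi$, and the family $\sup_t(U^P_t)^+$ is tight.*

*Then under each $P$ the BSDE with data $(f,\xi)$ has a smallest admissible solution $\mathcal Y^P$. The 2BSDE has a smallest admissible supersolution $(Y,Z)$, and this supersolution is a solution. Moreover $Y^*$ is tight, and*

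$$Y_t=\operatorname*{ess\,sup}_{P'\in\mathcal P(t+,P)}\mathcal Y^{P'}_t\qquad P\text{-a.s.} \tag{6}$$

Condition (U) is also necessary for the existence of an admissible solution with $Y^*$ tight: take $U^P=Y$.

**Theorem 2 (the minimum condition).** *Assume (P), and let $(Y,Z)$ be a supersolution of the 2BSDE.*

1. *Condition (2) implies (M).*
2. *If $\sup_PE^P[K_1^q]<\infty$ for some $q>1$, then (M) implies (2).*
3. *Suppose $\mathcal P$ is closed in total variation, as every family (3) is, and (M) holds. Then for all $P$, $t$ and $\varepsilon>0$ there is $P'\in\mathcal P(t+,P)$ with*
$$K_1-K_t\le\varepsilon\qquad P'\text{-a.s.}$$
*In particular, (2) holds.*

In the next theorem $\varpi$ is concave and nondecreasing, vanishes only at $0$, and satisfies $\int_{0+}dx/\varpi(x)=\infty$.

**Theorem 3 (comparison and uniqueness).** *Let $(Y,Z)$ be a solution and $(Y',Z')$ a supersolution of the 2BSDE. Then $Y\le Y'$ in each of the following cases.*

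*(a) For every $\varepsilon>0$ there is $c$ such that $(Y-Y')^+$ is of class $D_c$ and*
$$f(y,z)-f(y',z')\le\varpi(y-y')+\varepsilon+c|z-z'|\qquad\text{for }y>y'.$$

*(b) $Y$ and $Y'$ are bounded, $|f(y,z)|\le c_R(1+|z|^2)$ for $|y|\le R$, and for every $\varepsilon>0$ the inequality in (a) holds with last term $c(1+|z|+|z'|)|z-z'|$ for some $c$.*

*(c) $f$ is $\beta$-Lipschitz in $y$, is either convex or concave in $z$, and satisfies $|f|\le\alpha+\beta|y|+\frac\delta2|z|^2$ with $\delta>0$. In addition, each exponential moment of $\int_0^1\alpha\,dt+Y^*+Y'^*$ is bounded uniformly in $P$.*

**Corollary 4 (explicit conditions).** *Assume (P), (C), the bound (5), and*
$$f_t(y,z)\le\alpha_t+\beta y+\gamma|z|+\tfrac\delta2|z|^2\qquad\text{for }y\ge0.$$
*Put $\chi=e^\beta|\xi|+A_1$.*

1. *If $\theta(\chi)$ is $\gamma$-UI under each $P$ and $\sup_P\mathcal E^P_\gamma[\theta(\chi)]<\infty$, then Theorem 1 applies. If $\theta(\chi)$ is $\gamma$-UI uniformly in $P$, then $\theta(|Y|)$ is of class $D_\gamma$.*
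2. *If $\sup_PE^P[\theta(\chi)^p]<\infty$ for some $p>1$, then part 1 applies, and $\sup_PE^P[\theta(Y^*)^q]<\infty$ for all $0<q<p$.*
3. *Suppose also that $|f|\le\alpha+\beta|y|+\gamma|z|+\frac\delta2|z|^2$. Assume the hypothesis of part 2 for some $p>1$ if $\delta=0$, and for every $p$ if $\delta>0$. Then $K_1$ and $(\int_0^1|Z|^2dt)^{1/2}$ are bounded in $L^q(P)$ uniformly in $P$, for $1\le q<p$, and (2) holds.*

For example, Corollary 4 applies to
$$f_t(y,z)=c_t\sqrt{|y|}-y^3+c'_t\sqrt{|z|}+|z|^2\sin y,$$
where $c,c'$ are arbitrary bounded progressive processes and $\xi$ is any Borel variable with a sufficiently high exponential moment, uniformly in $P$.

When $f$ also satisfies a condition of Theorem 3, the solution is unique in the corresponding class: $L^q$ with $q>1$ in case (a), bounded processes in case (b), and processes with all exponential moments in case (c). If one can take $c=\gamma$ in (a), it is unique in $D_\gamma$.

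**The setting of [1].** Under the assumptions of [1], Corollary 4 applies with $\delta=0$ and $p=2$, after changing $f$ on a set that is $dt\otimes P$-null for all $P$. The a priori estimate [1, Theorem 4.5(i)] uses only (1) and (6), so it supplies the endpoint $q=2$. We recover [1, Theorem 4.6] without any regularity in $\omega$, with universally measurable solutions as in [2].

## 3. Two lemmas under one measure

In Sections 3 and 4 we fix $P$ and a horizon $T\le1$.

We shall often stop a process just before a stopping time $\rho$, which may be infinite. Put $X^{\rho-}_s=X_s$ for $s<\rho$ and $X^{\rho-}_s=X_{\rho-}$ for $s\ge\rho$. The left limit at the initial time is taken to be $0$. This operation turns a $g$-supersolution into a supersolution for $g1_{\{s<\rho\}}$, and likewise for subsolutions.

**Lemma 5.** *Let $X$ be càdlàg and adapted, with $|X|\le R$.*

*(a) Suppose $dX=-b\,dt+Z\,dW-dK$, where $K$ is monotone, $|b|\le C(\lambda+|Z|^2)$, $\lambda\ge0$ and $\int_0^T\lambda\,dt\le L$. Then there is $M=M(R,C,L)$ such that, for all stopping times $\tau$,*
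$$E\Big[\int_\tau^T(|Z|^2+|b|)\,dt+|K_T-K_\tau|\,\Big|\,\mathcal F_\tau\Big]\le M.$$

*(b) Suppose $dX=H\,dW+d\Pi$, where $\Pi$ has total variation $|\Pi|$. Then for every $\varepsilon>0$,*
$$E\int_0^T|H|^21_{\{|X|\le\varepsilon\}}\,dt\le6\varepsilon\,(2R+E|\Pi|).$$

*Proof.* (a) By symmetry assume $K$ is nondecreasing. Put $c=2C+2$. By Itô's formula,
$$e^{-cX}-\int ce^{-cX}(|Z|^2-C\lambda)\,dt$$
is a local submartingale. After localisation this bounds the integral of $|Z|^2$, and hence that of $|b|$. The equation then bounds $K$.

(b) Apply Itô's formula to the convex function $\sqrt{x^2+\varepsilon^2}$ and localise. This function is $1$-Lipschitz, and its second derivative is at least $1/(3\varepsilon)$ on $[-\varepsilon,\varepsilon]$. ∎

The next lemma is a quadratic, localised version of Peng's monotonic limit theorem [15]. The use of Lemma 5(b) follows the truncation idea of Boccardo and Murat [16].

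**Lemma 6.** *Let $g^k\to g$ be generators converging locally uniformly in $(y,z)$, for a.e. $(t,\omega)$. Assume*
$$|g^k(y,z)|\le C_R(\lambda^R+|z|^2)\quad\text{for }|y|\le R,\qquad\int_0^T\lambda^R\,dt<\infty\ \text{ a.s.}$$
*Let $S^k$ be $g^k$-supersolutions, monotone in $k$, with $\sup_k(S^k)^*<\infty$ a.s. Then there is a $g$-supersolution $S$ with $S_T=\lim_kS^k_T$ such that, almost surely for each $t$,*
$$S_t\le\lim_kS^k_t\quad(t\ge0),\qquad\lim_kS^k_{t-}\le S_{t-}\quad(t>0).$$
*If the $S^k$ are solutions, then $S$ is a solution and $S^k_t\to S_t$ a.s. for each $t$.*

*Proof.* Stop just before the first time $\rho$ at which $\sup_k|S^k|>R$ or $\int_0^\cdot\lambda^R dt>L$. Choosing $R$ and then $L$ large makes $P(\rho=\infty)$ close to $1$. Before $\rho$, the process constructed below is the right limit of $\lim_kS^k$ along the rationals, so the constructions for different $\rho$ are consistent. We may therefore assume that $|S^k|\le R$ and $\int\lambda\,dt\le L$, where $\lambda=\lambda^R$. Write $C=C_R$.

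Put $\varphi(x)=-e^{-2Cx}$, $c=C\varphi'(-R)$, and
$$X^k=\varphi(S^k)-c\int_0^\cdot\lambda\,dt,\qquad G^k=\varphi'(S^k)\big(g^k(S^k,Z^k)+C|Z^k|^2\big)+c\lambda\ \ge0.$$
By Itô's formula, $X^k+\int G^kdt$ is a local supermartingale. It is bounded below, so it is a supermartingale. Thus the $X^k$ are uniformly bounded supermartingales, and so is $X^\infty=\lim_kX^k$.

Let $X$ be the right-continuous regularisation of $X^\infty$, with $X_T=X^\infty_T$. Then $X_t\le X^\infty_t$, with equality a.s. for all but countably many $t$. Letting $r\uparrow t$ in $X^\infty_r\ge E[\lim_kX^k_{t-}|\mathcal F_r]$ gives $X_{t-}\ge\lim_kX^k_{t-}$. Define $S$ by $X=\varphi(S)-c\int\lambda\,dt$. It satisfies the stated inequalities.

Write the martingale part of $X$ as $\int\varphi'(S)Z\,dW$. The finite variation parts of $X^k$ and $X$ have uniformly bounded expected variation, and $X^k\to X$ in $dt\otimes P$-measure. Apply Lemma 5(b) to $X^k-X$, let $k\to\infty$, and then let $\varepsilon\to0$. This gives $Z^k\to Z$ in measure. Hence, in measure,
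$$G^k\to G:=\varphi'(S)\big(g(S,Z)+C|Z|^2\big)+c\lambda.$$

By Fatou's lemma $X^\infty+\int G\,dt$ is a supermartingale, and so is $X+\int G\,dt$. Itô's formula for $\varphi^{-1}$ now shows that $S$ is a $g$-supersolution.

If the $S^k$ are solutions, apply the result to $-S^k$ as well. The two limits are càdlàg and agree, up to sign, at almost every time and at $T$. So $S$ is both a supersolution and a subsolution, and $S_t\le\lim_kS^k_t\le S_t$. ∎

We use existence, uniqueness and comparison for Lipschitz BSDEs with square integrable data [20]. In particular, for bounded $X$ the process
$$\mathcal E_t[X]:=\operatorname*{ess\,sup}_{Q\in\mathcal Q_\gamma(P)}E^Q[X|\mathcal F_t]$$
solves the BSDE with generator $\gamma|z|$ and terminal value $X$. It is a supermartingale under every $Q\in\mathcal Q_\gamma(P)$.

By truncation, the maximal inequality and Lemma 6, the same holds for $X\ge0$ with $\mathcal E^P_\gamma[X]<\infty$. For such $X$,

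$$P(\mathcal E_\cdot[X]^*>k)\le\frac{\mathcal E^P_\gamma[X]}k,\qquad\mathcal E^P_\gamma\big[(\mathcal E_\tau[X]-k)^+\big]\le\mathcal E^P_\gamma[(X-k)^+]. \tag{7}$$

## 4. Minimal solutions under one measure

Assume (C) and (L). The construction below uses exponential changes of variable and inf-convolutions, as in [12–14].

**Proposition 7.** *Let $\Xi$ be $\mathcal F_T$-measurable, with $\zeta':=\theta(e^{\beta T}\Xi^-+A_T)$ $\gamma$-UI. Suppose there is an admissible $f$-supersolution $U$ on $[0,T]$ with $U_T\ge\Xi$. Then there is a smallest such supersolution, denoted $\mathcal Y^P(T,\Xi)$. It is a solution with terminal value $\Xi$, and*

$$\theta\big(e^{\beta t}\mathcal Y^P_t(T,\Xi)^-+A_t\big)\le\mathcal E_t[\zeta']. \tag{8}$$

*Proof.* **Step 1: change of variables.** Let $\Phi(x)=-\theta(-x)$, an increasing bijection from $\mathbb R$ onto an open interval $I$. Put
$$x=e^{\beta t}y-A_t,\qquad u=\Phi(x),\qquad v=e^{\beta t}\Phi'(x)z.$$
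By Itô's formula this change of variables preserves solutions and supersolutions. The new generator is
$$\tilde f_t(u,v)=e^{\beta t}\Phi'(x)\big(f_t(y,z)-\beta y+\alpha_t+\tfrac\delta2e^{\beta t}|z|^2\big).$$

Define $\tilde\psi_t(u)=e^{\beta t+\delta A_t}(\beta y^++\psi_t(y^+))$. This function is continuous and nondecreasing in $u$, and it vanishes for $u\le-\theta(A_t)$. Since $\Phi'(x)\le e^{\delta A_t}$ when $y\ge0$, (5) gives
$$h:=\tilde f+\tilde\psi+\gamma|v|\ge0.$$

**Step 2: approximation.** Put $b_n=\Phi(n)$ and, for $u\in\mathbb R$,
$$h_n(u,v)=\inf_{u'\in\mathbb R,\,v'}\big\{(h(u',v')\wedge n)1_{\{u'<b_n\}}+n|u-u'|+n|v-v'|\big\},$$
$$\tilde\psi_k(u)=k\wedge\inf_{u'\in I}\big\{\tilde\psi(u')+k|u-u'|\big\}.$$
The infima may be taken over rational points, so these functions are progressive. They are nonnegative, bounded and Lipschitz, and $h_n=0$ for $u\ge b_n$. By Dini's theorem, $h_n\uparrow h$ and $\tilde\psi_k\uparrow\tilde\psi$ locally uniformly for $u\in I$. Set both to $0$ where $A_t=\infty$.

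Let $u^{n,k}$ solve the Lipschitz BSDE with generator and terminal value
$$g_{n,k}=h_n-\tilde\psi_k-\gamma|v|,\qquad\big(\Phi(e^{\beta T}\Xi-A_T)\wedge b_n\big)\vee(-k).$$
By comparison, $u^{n,k}$ is bounded, increases in $n$, decreases in $k$, and is at most $b_n$.

Fix $s$, and let $\tau$ be the first time $r\ge s$ at which $u^{n,k}_r\ge-\theta(A_r)$, capped at $T$. On $[s,\tau)$ the generator is at least $-\gamma|v|$. So $u^{n,k}$ is a supermartingale on $[s,\tau]$ under some $Q\in\mathcal Q_\gamma(P)$. Since $u^{n,k}_\tau\ge-\zeta'$, we obtain

$$-\mathcal E_s[\zeta']\le u^{n,k}_s\le b_n. \tag{9}$$

Put $g_n=h_n-\tilde\psi-\gamma|v|$. Both $g_{n,k}-\tilde f$ and $g_n-\tilde f$ lie between $-h$ and $\tilde\psi$, and
$$\frac{\tilde\psi_t(u)}{e^{\beta t}\Phi'(x)}=\exp(\delta e^{\beta t}y)\big(\beta y^++\psi_t(y^+)\big).$$
Hence, in the original variables, all these generators satisfy a common bound of the type required in Lemma 6. By that lemma, $u^n=\lim_ku^{n,k}$ is a $g_n$-solution. Let $v^n$ be its integrand.

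**Step 3: comparison.** Let $(\tilde U,\tilde v)$ be the transform of any admissible supersolution $U$ with $U_T\ge\Xi$. Put $X=(u^n-\tilde U)^+$. Then $X_T=0$, and the variables $X_\tau$ are $\gamma$-UI. On $\{X>0\}$,
$$g_n(u^n,v^n)-\tilde f(\tilde U,\tilde v)\le\min\{n,\ nX+n|v^n-\tilde v|\}+\gamma|v^n-\tilde v|.$$

Use the first term of the minimum. By Tanaka's formula, $X_t+nt$ is a submartingale under some $Q\in\mathcal Q_\gamma(P)$, so $X\le n$. Now use the second term. It shows that $e^{nt}X_t$ is a bounded submartingale under some $Q\in\mathcal Q_{\gamma+n}(P)$, so $X=0$.

Thus $u^1\le u^n\le\tilde U$. Apply Lemma 6 as $n\to\infty$, in the original variables. We obtain an $f$-solution with terminal value $\Xi$ that lies below every such $U$. By (9) it satisfies (8), so it is admissible by (7). ∎

Minimality shows that $\mathcal Y^P(T,\Xi)$ is nondecreasing in $\Xi$. Together with Lemma 6 it also gives the following property.

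**(Continuity from below)** Suppose $\Xi_j\uparrow\Xi$, each $\mathcal Y^P(T,\Xi_j)$ exists, and these processes are a.s. bounded uniformly in $j$ and $t$. Then $\mathcal Y^P(T,\Xi)$ exists and is their limit.

Under (U), write $\mathcal Y^P=\mathcal Y^P(1,\xi)$. By (U), (7) and (8), the family $(\mathcal Y^P)^*$ is tight.

**Lemma 8.** *Assume also (U). For $t\in(0,1)$ there is a Borel function $J_t(\omega,Q)$ on $\Omega\times\mathfrak M$, depending on $\omega$ only through $\omega|_{[0,t]}$, such that*
$$\mathcal Y^P_t(\omega)=J_t(\omega,P_{t,\omega})\qquad P\text{-a.s., for every }P\in\mathcal P.$$

*Proof.* We use three facts from [18, Section 3]. If $X(Q,\omega)$ is jointly Borel, then $E^Q[X]$ is Borel in $Q$. The conditional expectation $E^Q[X|\mathcal F_s]$ has a jointly Borel version. Limits in $Q$-probability of jointly Borel variables have jointly Borel versions.

As in [2], run the Picard iteration on $[t,1]$ for the Lipschitz BSDE defining $u^{n,k}$, under a law $Q$ of $\mathcal P_S$-type on $[t,1]$. Each step forms a continuous martingale $M$ from its conditional expectations at rational times. It then forms the integrand $\sigma^{-1}d\langle M,B\rangle/ds$ by limits of Riemann sums and difference quotients.

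All these operations preserve joint Borel measurability. So the value of the solution at time $t$ is the restriction of a Borel function $j_{n,k}$ on $\mathfrak M$.

For $P$-a.e. $\omega$, the law $P_{t,\omega}$ is of this type [17], and the $P$-solution is a square integrable solution on $[t,1]$ under $P_{t,\omega}$. To see the latter, approximate its integrand rapidly in $L^2$ by simple processes and condition on $\mathcal F_t$. Uniqueness gives $u^{n,k}_t(\omega)=j_{n,k}(P_{t,\omega})$. Now put
$$J_t(\omega,Q)=e^{-\beta t}\Big(A_t(\omega)+\Phi^{-1}\big(\sup_n\inf_kj_{n,k}(Q)\big)\Big),$$
with value $0$ where this expression is not a real number. ∎

## 5. The smallest supersolution

We now assume the hypotheses of Theorem 1. The use of measurable selection follows [19, 2].

Let $\mathbb D$ be the set of dyadic numbers in $(0,1]$. Put $V_1=\xi$ and
$$V_t(\omega)=\sup_{Q\in\mathcal P(t,\omega)}J_t(\omega,Q),\qquad t\in\mathbb D\setminus\{1\}.$$
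The function $V_t$ is upper semianalytic and depends only on the path up to $t$, so it is $\mathcal F^*_t$-measurable [21, Chapter 7]. By (P), $V_t\ge\mathcal Y^P_t$ $P$-a.s. for every $P\in\mathcal P$.

Call a stopping time *simple* if it takes finitely many values, all in $\mathbb D$. Under a given $P\in\mathcal P$, we always choose a version of it that is a stopping time of the raw filtration.

**Lemma 9.** *Let $P\in\mathcal P$, $\eta>0$, and let $\tau$ be simple. Let $X$ be $\mathcal F_\tau$-measurable, with $X<V_\tau$ a.s. on $\{\tau<1\}$. Then there is $P'\in\mathcal P$ with $P'=P$ on $\mathcal F_\tau$ such that*
$$\mathcal Y^{P'}_\tau\ge\mathcal Y^P_\tau\ \text{ a.s.},\qquad P'(\tau<1,\ \mathcal Y^{P'}_\tau\le X)\le\eta.$$

*Proof.* Let $t<1$ be a value of $\tau$. The set
$$\{(\omega,Q):\tau(\omega)=t,\ Q\in\mathcal P(t,\omega),\ J_t(\omega,Q)>X(\omega)\}$$
is analytic. Its projection contains almost all of $\{\tau=t\}$. The Jankov–von Neumann theorem [21, Proposition 7.49] gives a universally measurable selector. Evaluate it at the path stopped at $t$, and modify it on a null set to make it $\mathcal F_t$-measurable.

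Use this selector on $\{\tau=t,\ \mathcal Y^P_t\le X\}$ and use $P_{t,\omega}$ elsewhere. Paste by (P), with $P(E^c)$ small. Lemma 8 identifies the value at time $t$ of the minimal solution under the new measure.

The pasting changes the measure neither on $\mathcal F_\tau$ nor outside $\{\tau=t\}$. We can therefore repeat it for each value of $\tau$. ∎

**Step 1: tightness.** Fix a finite subset of $\mathbb D$ containing $1$. Let $\tau$ be its first point at which $V>R$, or $1$ if there is none. Apply Lemma 9 with $X=R$. Letting $\eta\to0$ and letting the finite set increase to $\mathbb D$ gives

$$\sup_PP\Big(\sup_{t\in\mathbb D}V_t>R\Big)\le\sup_PP\Big(\sup_t\mathcal Y^P_t>R\Big). \tag{10}$$

Since $V\ge\mathcal Y^P$, the variable $\sup_{\mathbb D}|V|$ is tight.

**Step 2: dynamic programming.** Fix $P$ and $T\in\mathbb D$. By Lemma 9 and the Borel–Cantelli lemma, there are $P_j\in\mathcal P$ equal to $P$ on $\mathcal F_T$ with
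$$\mathcal Y^P_T\le\mathcal Y^{P_j}_T\to V_T\qquad\text{a.s.}$$
Put $\Xi_j=\inf_{i\ge j}\mathcal Y^{P_i}_T$, so that $\Xi_j\uparrow V_T$.

On $[0,T]$, the process $\mathcal Y^{P_j}$ is an admissible solution under $P$. Hence $\mathcal Y^P(T,\Xi_j)\le\mathcal Y^{P_j}$. The right side is continuous and is at most $V$ at dyadic times. By continuity from below, $\Theta^T:=\mathcal Y^P(T,V_T)$ exists, and

$$\Theta^T_s\le\liminf_j\mathcal Y^{P_j}_s\quad(s\le T),\qquad\Theta^T_s\le V_s\quad(s\in\mathbb D,\ s\le T). \tag{11}$$

**Step 3: the supersolution.** For $t_i=i2^{-m}$, put $S^m=\Theta^{t_i}$ on $[t_{i-1},t_i)$ and $S^m_1=\xi$. By (11),
$$S^m_{t_i-}=V_{t_i}\ge S^m_{t_i}.$$
So $S^m$ is an admissible $f$-supersolution under $P$.

The process equal to $S^{m+1}$ on $[0,t_i)$ and to $V_{t_i}$ at $t_i$ is an admissible supersolution, so it dominates $\Theta^{t_i}$. Therefore
$$\mathcal Y^P=S^0\le S^m\le S^{m+1}\le\sup_{\mathbb D}V.$$
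Lemma 6 gives an $f$-supersolution $S$ with $S_1=\xi$ and $S_s\le V_s\le S_{s-}$ for $s\in\mathbb D$.

Define $Y_1=\xi$ and, for $t<1$,
$$Y_t=\limsup_{s\in\mathbb D,\ s>t,\ s\to t}V_s,$$
with value $0$ where this is infinite. The process $Y$ is universal. Under each $P$ it is indistinguishable from $S$. Thus, under every $P\in\mathcal P$,

$$\mathcal Y^P\le Y,\qquad Y_s\le V_s\le Y_{s-}\quad(s\in\mathbb D). \tag{12}$$

In particular $Y$ is admissible and $Y^*$ is tight.

Karandikar's construction [22] gives a pathwise, nonanticipating version of the covariation of two càdlàg semimartingales. Applied to $(Y,B)$, it yields a universal version of $Z=\sigma^{-1}d\langle Y,B\rangle/dt$. So $(Y,Z)$ is a supersolution of the 2BSDE.

**Step 4: $Y$ is the smallest.** Let $U$ be an admissible supersolution of the 2BSDE, and let $T\in\mathbb D$. With $P_j$ as in Step 2, we have $U_{T-}\ge\mathcal Y^{P_j}_T$ $P_j$-a.s. Both sides have $\mathcal F^*_T$-measurable versions, so the inequality also holds $P$-a.s. Hence $U_{T-}\ge V_T$. Taking right limits gives $U\ge Y$.

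**Step 5: representation.** By (12), $\mathcal Y^{P'}_t\le Y_t$ $P$-a.s. for all $P'\in\mathcal P(t+,P)$. Conversely, let $t<1$. Lemma 6 gives $Y_t\le\lim_mS^m_t$, and $S^m_t=\Theta^T_t$ for some dyadic $T>t$. By (11) and a diagonal choice,

$$\mathcal Y^{P_j}_t\to Y_t\ \text{ in }P\text{-probability, for some }P_j\in\mathcal P(t+,P). \tag{13}$$

This proves (6).

## 6. The minimum condition by restarting

It remains to prove (M). Without strict comparison, closeness of $\mathcal Y^{P_j}$ and $Y$ at time $t$ need not persist at later times. We therefore choose a new measure whenever the gap reopens.

Each restart adds an upward jump of size at least $\varepsilon$ to a subsolution. Lemma 5(a) bounds the sum of these jumps, and so bounds the number of restarts.

Fix $P\in\mathcal P$, $t<1$ and $\eta>0$. By tightness, choose $R$ and then $L$ such that, for all $P'\in\mathcal P$,

$$P'(Y^*>R)\le\eta,\qquad P'\Big(\int_0^1\lambda^{R+1}_sds>L\Big)\le\eta. \tag{14}$$

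Let $M=M(R+1,C_{R+1},L)$ be the constant of Lemma 5(a). Fix $\varepsilon\in(0,\frac14]$ and put $\eta_i=2^{-i}\eta$. Note that $M$ does not depend on $\varepsilon$.

**Step 1: the restarts.** We construct measures $P_i\in\mathcal P(t+,P)$ and times $t=\tau_0\le\tau_1\le\cdots$, simple for $i\ge1$. With $G^i=Y-\mathcal Y^{P_i}$, they will satisfy

$$P_i(G^i_{\tau_i}>\varepsilon)\le\eta_i. \tag{15}$$

The first measure $P_0$ exists by (13).

Suppose $P_i$ and $\tau_i$ are given. Under $P_i$, the process $G^i$ is nonnegative and càdlàg, has no upward jumps, and vanishes at time $1$. Put
$$\rho_i=1\wedge\inf\{s\ge\tau_i:G^i_s\ge3\varepsilon\},\qquad\tau_{i+1}=1\wedge2^{-m}(\lfloor2^m\rho_i\rfloor+1).$$
On $\{G^i_{\tau_i}\le\varepsilon,\ \rho_i<1\}$ we have $G^i_{\rho_i}=3\varepsilon$. By right continuity and (12), we can choose $m$ so large that, with $P_i$-probability at least $1-2\eta_i$, both of the following hold:

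- $0\le G^i\le4\varepsilon$ on $[\tau_i,\tau_{i+1})$;
- either $\tau_{i+1}=1$, or $V_{\tau_{i+1}}\ge\mathcal Y^{P_i}_{\tau_{i+1}}+2\varepsilon$.

Apply Lemma 9 at $\tau_{i+1}$ with $X=V_{\tau_{i+1}}-\varepsilon$. It gives $P_{i+1}$, equal to $P_i$ on $\mathcal F_{\tau_{i+1}}$, such that $\mathcal Y^{P_{i+1}}_{\tau_{i+1}}\ge\mathcal Y^{P_i}_{\tau_{i+1}}$ almost surely. Moreover, with probability at least $1-\eta_{i+1}$,

- $\mathcal Y^{P_{i+1}}_{\tau_{i+1}}>V_{\tau_{i+1}}-\varepsilon$.

By (12) under $P_{i+1}$, this gives (15) for $i+1$.

Let $\Gamma_i$ be the event on which the three listed properties hold. It depends only on the path up to $\tau_{i+1}$. Hence $P_N(\Gamma_i^c)\le3\eta_i$ for all $N>i$.

**Step 2: a subsolution close to $Y$.** Work under $P_N$. Put
$$S=\mathcal Y^{P_i}\ \text{ on }[\tau_i,\tau_{i+1})\quad(i<N),\qquad S=\mathcal Y^{P_N}\ \text{ on }[\tau_N,1].$$
Since $P_N=P_i$ on $\mathcal F_{\tau_{i+1}}$, each piece solves the BSDE under $P_N$. The jumps at the times $\tau_i$ are nonnegative. So $S$ is an $f$-subsolution on $[t,1]$ with $S_1=\xi$. Let $Z^S$ be its integrand.

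Put
$$\rho=\inf\Big\{s\in[t,1]:|Y_s|>R\ \text{ or }\ |Y_s-S_s|>4\varepsilon\ \text{ or }\ \int_t^s\lambda^{R+1}_rdr>L\Big\},$$
with $\inf\emptyset=\infty$. By (4), Lemma 5(a) applies to both $Y^{\rho-}$ and $S^{\rho-}$, with the constant $M$. In particular,
$$E^{P_N}\sum_{t<s<\rho}\Delta S_s\le M.$$

Let $\Gamma$ be the intersection of $\Gamma_0,\dots,\Gamma_{N-1}$ and the complements of the two events in (14). Then $P_N(\Gamma^c)\le8\eta$.

On $\Gamma\cap\{\tau_N=1\}$ we have $\rho=\infty$. On $\Gamma\cap\{\tau_N<1\}$ we have $\tau_1<\dots<\tau_N\le\rho$, and $S$ jumps by at least $\varepsilon$ at each of $\tau_1,\dots,\tau_{N-1}$. Therefore
$$P_N(\rho<\infty)\le8\eta+\frac{M}{(N-1)\varepsilon}.$$
Choose $N$ so that the right side is at most $9\eta$.

**Step 3: $K$ is small.** Let $D=(Y-S)^{\rho-}$. Then $|D|\le4\varepsilon$, and the finite variation part of $D$ has expected variation at most $2M$. Lemma 5(b) gives
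$$E^{P_N}\int_t^{\rho\wedge1}|Z-Z^S|^2ds\le24\varepsilon(8\varepsilon+2M).$$

Let $\hat K=(K-K_t)^{\rho-}$. In the equation for $D$, the process $\hat K$ and the jumps of $S$ enter with the same sign. Take expectations and use (4) with $r=\varepsilon^{1/4}$:
$$\begin{aligned}
E^{P_N}[\hat K_1]&\le8\varepsilon+E^{P_N}\int_t^{\rho\wedge1}|f(Y,Z)-f(S,Z^S)|\,ds\\
&\le8\varepsilon+(L+2M)\,w_{R+1}(4\varepsilon+\varepsilon^{1/4})+24C_{R+1}\sqrt\varepsilon\,(8\varepsilon+2M).
\end{aligned}$$

The right side does not depend on $N$, and it is at most $\eta$ when $\varepsilon$ is small. Since $\hat K_1=K_1-K_t$ on $\{\rho=\infty\}$, we conclude that
$$E^{P_N}[(K_1-K_t)\wedge1]\le10\eta.$$
This proves (M) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

**Part 1.** For $t=0$ the conditional expectations in (2) are constants, and the claim is immediate. Let $t>0$ and $\eta>0$. By (2) there are $P_j\in\mathcal P(t+,P)$ and a countable partition $(E_j)\subset\mathcal F_t$ such that
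$$E^{P_j}[K_1-K_t|\mathcal F_t]\le\eta\quad\text{a.s. on }E_j.$$
Paste, by (P), the kernel equal to $(P_j)_{t,\omega}$ on $E_j$, with $P(E^c)\le\eta$. The resulting measure $P'$ belongs to $\mathcal P(t+,P)$, and $E^{P'}[(K_1-K_t)\wedge1]\le2\eta$.

**Part 2.** By (M) and uniform integrability, $\inf_{P'\in\mathcal P(t+,P)}E^{P'}[K_1-K_t]=0$. This infimum bounds the $P$-expectation of the nonnegative left side of (2).

**Part 3.** Write $\|P-P'\|=\sup_E|P(E)-P'(E)|$.

We first check that the families (3) are closed. Let $P_n\to P$ in total variation. The local martingale property, localised by exit times from balls, passes to the limit. So do the almost sure properties of $\langle B\rangle$ and $\hat a$.

Define $W$ under a mixture of $P$ and all the $P_n$. Any $E\in\mathcal F_t$ agrees $P_n$-a.s. with some $E_n\in\sigma(W_s:s\le t)$, and then $P(E\triangle E_n)\to0$. So $W$ generates the filtration under $P$, and $P\in\mathcal P_S$.

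The main step is the following claim.

*Claim. Suppose $P(K_1-K_t>a)<\eta$, with $a>0$. For all $a'>a$ and $\eta'>0$ there is $P'\in\mathcal P(t+,P)$ with $\|P'-P\|\le\eta$ and $P'(K_1-K_t>a')<\eta'$.*

Let $\rho$ be the first time at which $K-K_t>a$, with $\rho=2$ if there is none. Extend the filtration constantly to $[0,2]$. Then $\rho>t$, $P(\rho\le1)<\eta$, and $\rho$ is predictable.

Take a late term of an announcing sequence for $\rho$, round it up to a fine dyadic grid beyond $t$, and cap it at $1$. This gives a simple stopping time $\tau>t$ with
$$P(\tau<1)<\eta,\qquad P(\tau\ge\rho)<\eta'/3.$$

For each value $s<1$ of $\tau$, use (M) to choose $P^s\in\mathcal P(s+,P)$, in such a way that
$$\sum_sP^s(K_1-K_s>a'-a)<\eta'/3.$$
Paste the conditional law of $P^s$ on $\{\tau=s\}$, successively in $s$. Choose the exceptional sets in (P) to have total probability less than $\eta'/3$.

The resulting measure $P'$ agrees with $P$ on $\{\tau=1\}$, so $\|P'-P\|\le\eta$. Since $P^s=P$ on $\mathcal F_{s+}$, the law of $K_\tau-K_t$ is unchanged, and this variable exceeds $a$ with probability less than $\eta'/3$. Adding the three errors proves the claim.

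Now take $0<a_n\uparrow\varepsilon$, strictly increasing. Starting from (M) and iterating the claim, we obtain $P_n\in\mathcal P(t+,P)$ with
$$P_n(K_1-K_t>a_n)<2^{-n},\qquad\|P_{n+1}-P_n\|\le2^{-n}.$$
The limit $P'$ lies in $\mathcal P(t+,P)$. Since $K^{P'}=K^{P_n}$ almost everywhere for $P'\wedge P_n$,
$$P'(K_1-K_t>\varepsilon)\le2^{-n}+\|P'-P_n\|\to0.\qquad∎$$

## 8. Uniqueness and estimates

### Proof of Theorem 3

Fix $P$, $t<1$ and $\varepsilon>0$. Under $P'\in\mathcal P(t+,P)$, let $\rho>t$ be the first time at which $K-K_t>\varepsilon$, with $\rho=\infty$ if there is none. Here $K$ belongs to $Y$. By (M), we can make $P'(\rho\le1)$ as small as we wish.

**Cases (a) and (b).** Put $X=(Y-Y')^+$. Let $\mu$ vanish before $t$ and have the direction of $Z-Z'$ afterwards. Its length is $c$ in case (a) and $c(1+|Z|+|Z'|)$ in case (b). Let $Q$ be the corresponding Girsanov transform of $P'$.

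The density $dQ/dP'$ is bounded in $L^r(P')$ for some $r>1$, uniformly in $P'$. This is clear in case (a). In case (b), Lemma 5(a) bounds the BMO norm of $\int\mu\,dW$ uniformly, and the reverse Hölder inequality [23, Theorem 3.1] applies. So $Q(\rho\le1)$ can also be made arbitrarily small.

By Tanaka's formula,
$$X+\int_t^\cdot(\varpi(X_s)+\varepsilon)\,ds+K$$
is a local $Q$-submartingale on $[t,1]$ with continuous martingale part. Stop it just before $\rho$, and put $m(s)=E^Q[X_s1_{\{s<\rho\}}]$. Uniform integrability, $X_1=0$ and Jensen's inequality give
$$m(s)\le E^Q[X_{\rho-}1_{\{\rho\le1\}}]+2\varepsilon+\int_s^1\varpi(m(r))\,dr.$$

The uniform integrability of $X$ extends to $X_{\rho-}$, by Fatou's lemma along an announcing sequence. So the first term is at most $\varepsilon$ for a suitable $P'$. Since $m(t)=E^P[X_t]$, Bihari's inequality and $\varepsilon\to0$ give $X_t=0$.

**Case (c).** We use the convexity method of Briand and Hu [14]. For $r\in(0,1)$ put
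$$X=\frac{Y-rY'}{1-r}\ \text{ if $f$ is convex},\qquad X=\frac{rY-Y'}{1-r}\ \text{ if $f$ is concave}.$$
Then $|X_1|=|\xi|$. Let $H$ be the integrand of $X$, and put $a=\alpha+2\beta(|Y|+|Y'|)$.

In the convex case $Z=rZ'+(1-r)H$, so
$$\frac{f(Y,Z)-rf(Y',Z')}{1-r}\le\beta|X-Y'|+f(Y',H)\le a+\beta|X|+\tfrac\delta2|H|^2.$$
In the concave case the generator term of $X$ is at most $\beta|X+Y|-f(Y,-H)$, which obeys the same bound. By the Itô and Tanaka formulas,
$$\exp\Big(\delta\Big[e^{\beta s}X_s^++\int_t^se^{\beta u}a_u\,du+\frac{e^\beta(K_s-K_t)}{1-r}\Big]\Big)$$
is a local $P'$-submartingale with continuous martingale part.

Take $\varepsilon=1-r$ and stop just before $\rho$. This gives
$$E^P[e^{\delta X_t^+}]\le E^{P'}\Big[e^{\delta e^\beta(|\xi|+\int_0^1a\,ds+1)}\Big]+E^{P'}\Big[1_{\{\rho\le1\}}\,e^{\delta e^\beta(X^*+\int_0^1a\,ds+1)}\Big].$$
For fixed $r$, the second term can be made arbitrarily small, by the Cauchy–Schwarz inequality. The first is bounded independently of $r$ and $P'$. So $E^P[X_t^+]$ stays bounded as $r\uparrow1$, which forces $Y_t\le Y'_t$. ∎

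### Proof of Corollary 4

**Part 1.** Condition (L) holds because $\zeta\le\theta(\chi)$. Under $P$, put
$$N^P_t=\mathcal E_t[\theta(\chi)],\qquad U^P_t=e^{-\beta t}\big(\theta^{-1}(N^P_t)-A_t\big)\ge0.$$
Then $U^P_1=|\xi|$. By Itô's formula, $U^P$ solves the BSDE with generator
$$\alpha+\beta y+\gamma|z|+\tfrac\delta2e^{\beta t}|z|^2.$$
So it is an admissible $f$-supersolution, and (7) gives (U). Together with (8), we also get

$$\theta(|\mathcal Y^P|)\le N^P. \tag{16}$$

For the class $D_\gamma$ assertion, the negative part of $Y$ is controlled by (12), (16) and (7). For the positive part, let $\tau$ be simple. Lemma 9 gives $P_j=P$ on $\mathcal F_\tau$ with $\mathcal Y^{P_j}_\tau\to V_\tau\ge Y_\tau$.

Each $Q\in\mathcal Q_\gamma(P)$ agrees on $\mathcal F_\tau$ with a member of $\mathcal Q_\gamma(P_j)$. Fatou's lemma, (16) and (7) therefore give
$$E^Q[(\theta(Y_\tau^+)-k)^+]\le\sup_{P'\in\mathcal P}\mathcal E^{P'}_\gamma[(\theta(\chi)-k)^+].$$
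Right continuity and Fatou's lemma extend this bound to all stopping times.

**Part 2.** For $1<r<p$, Hölder's inequality gives $N^P_t\le C\,E^P[\theta(\chi)^r|\mathcal F_t]^{1/r}$. By Doob's inequality, $(N^P)^*$ is bounded in $L^p(P)$ uniformly in $P$. Now (10), (12) and (16) give
$$\sup_PP(\theta(Y^*)>k)\le Ck^{-p}.$$
Integrating against $k^{q-1}dk$ proves the claim.

**Part 3.** Put $x=Y-\int_0^\cdot(\alpha+\beta|Y|)\,ds$ and $X=\Phi(x)$. Let $Q\in\mathcal Q_\gamma(P)$ correspond to $\mu=-\gamma Z/|Z|$, with $\mu=0$ where $Z=0$. By Itô's formula,
$$dX=\Phi'(x)Z\,dW^Q-d\tilde K,\qquad d\tilde K\ge\Phi'(x_-)\,dK.$$

For $r>1$, both parts of the Doob–Meyer decomposition of a supermartingale $X$ are bounded in $L^r$ by $C_r\|X^*\|_r$ [24]. Apply this and the Burkholder–Davis–Gundy inequality under $Q$. Passing between $P$ and $Q$ by Hölder's inequality costs an arbitrarily small loss in the exponent.

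If $\delta=0$, then $\Phi'=1$ and the bounds follow from part 2. If $\delta>0$, then $X^*$ and $\sup_t1/\Phi'(x_t)$ have moments of all orders, uniformly in $P$, and the bounds follow again. Theorem 2 then gives (2). ∎

## 9. Continuity alone does not suffice

Let $d=1$, $\mathcal P=\{P\in\mathcal P_S:1\le\hat a\le2\}$ and $\xi=0$. Put
$$f_t(y)=-1+\min\Big\{2,\frac{y^-}{\hat a_t-1}\Big\}\ \text{ if }1<\hat a_t\le2,\qquad f_t(y)=-1\ \text{ otherwise}.$$
This generator is bounded, nonincreasing in $y$, and Lipschitz in $y$ for each $(t,\omega)$. Conditions (P), (L) and (U) hold, with $U^P=0$. Only (C) fails.

**Proposition 10.** *This 2BSDE has no solution with $\sup_PE^P[(Y^*)^q]<\infty$ for some $q>1$, under either (M) or (2).*

*Proof.* Let $Y$ be a supersolution with this bound. Fix $P$, $t\in(0,1)$ and $c\in(0,1]$. Let $P'$ agree with $P$ on $\mathcal F_t$ and have $\hat a=1+c$ afterwards.

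Under $P'$ and after time $t$, we have $f\ge0$ whenever $Y<-c$. So $Y$ is a supermartingale from $t$ until it first reaches $[-c,\infty)$. This happens by time $1$, because $Y_1=0$. Hence $Y_{t-}\ge Y_t\ge-c$ $P'$-a.s., and so $Y_{t-}\ge-c$ $P$-a.s. Since $c$ and $t$ are arbitrary, $Y\ge0$.

It follows that $f(Y)=-1$. Under every $P\in\mathcal P$, the process $Y_t-t$ is then a supermartingale with compensator $K^P$. So $E^P[K^P_1]=E^P[Y_0]+1\ge1$, while $K^P_1$ is bounded in $L^q(P)$ uniformly in $P$. Both (M) and (2) therefore fail at $t=0$. ∎

This generator satisfies the structural assumptions of Popier and Zhou [6]. Their modification of the minimum condition therefore cannot be avoided under those assumptions alone. Under the hypotheses of Theorem 1, Theorem 2 gives the original condition (2) for every family of the form (3).
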